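# Weakness of the null singularity inside charged and spinning black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Cauchy horizon singularity inside black holes deforms freely falling objects by a finite amount. For a spherical charged black hole with a self-gravitating scalar field, the Jacobi fields have finite, non-degenerate limits along every incomplete causal geodesic on which the area radius stays away from zero. For timelike geodesics this condition is also necessary. No late-time tail, asymptotic expansion or numerical result is assumed. We then prove weakness without symmetry, using no bound on the most divergent curvature components. This result applies to Luk's vacuum null singularities, including their bifurcation sphere, and to the singular Cauchy horizons of spinning black holes constructed by Luk and Sbierski. All these singularities are therefore weak in the senses of both Tipler and Ori.

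PACS numbers: 04.70.Bw, 04.20.Dw

## I. Introduction

The singularity theorems [1] predict that geodesics end inside black holes, but they do not say what happens to an object that follows one of them. At a spacelike singularity of the Belinsky–Khalatnikov–Lifshitz type [2] the object is crushed. The Cauchy horizon (CH) of a charged or spinning black hole is expected to behave differently: curvature diverges there, but the accumulated tidal distortion should remain finite. Tipler [3] expressed this distinction through the volume spanned by Jacobi fields. Ori [4] added the requirement that the Jacobi fields themselves be bounded.

The null singularity was first found in null-fluid models [5], and Ori showed that it is weak in an exact solution of this kind [6]. For spinning black holes, weakness was argued from perturbative, asymptotic and local analyses [7]. Nolan pointed out that continuity of the metric does not by itself settle the question [8]. He also showed that, in spherical symmetry, non-central singularities are weak along radial null geodesics, and he reduced the radial timelike case to one differential equation.

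Burko [9] then treated all causal geodesics in a spherical charged black hole with a massless scalar field, and concluded that the CH is weak at arbitrary points. His argument assumes an inverse-power tail on the event horizon, uses asymptotic series near the CH, and takes the finiteness of the metric functions from simulations [10]. It ends by integrating the curvature twice and applying the criterion of Clarke and Królak [11].

Much has since been proved about the geometry. The spherical CH is understood through the work of Dafermos, Luk and Oh, and Van de Moortel [12]. Without symmetry, Luk constructed vacuum null singularities [13], and Dafermos and Luk showed that the perturbed Kerr metric extends continuously to the CH [14]. Luk and Sbierski proved that this CH is Lipschitz-inextendible for suitably generic data [15]; see also [16].

The results closest to the question of strength concern infalling particles and fluids. Sbierski bounded the velocity of timelike geodesics without symmetry [17]. Mancheva showed that spherical dust reaches a spherical null singularity with bounded density [18], and Song constructed null singularities with a bounded self-gravitating fluid [19]. We know of no earlier proof that the Jacobi fields of all causal geodesics remain finite in these spacetimes.

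This paper gives such a proof. In spherical symmetry we remove all of the inputs of [9] listed above and obtain a necessary and sufficient condition (Theorem 1). The reason is that the terms which make the tidal force large also decelerate the area radius, so a radius that stays positive limits their size. Without symmetry we show that the worst part of the tidal force is a total derivative along the geodesic, and need not be estimated (Theorem 2). The idea of avoiding the worst curvature components comes from the existence theory of Luk and Rodnianski [20]. Both theorems are proved in full. For the applications of Theorem 2 we quote estimates from [13–15].

## II. Strength of the singularity

Consider a future-directed causal geodesic with tangent $U$ and proper time or affine parameter $\tau\in[\tau_0,0)$. A dot denotes $d/d\tau$. We write
$$R(X,Y,Z,W)=g(\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,\,W).$$
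We take Jacobi fields orthogonal to $U$, and modulo $U$ if $U$ is null. In a parallel orthonormal frame they obey
$$\ddot J+EJ=0,\qquad E(X,Y)=R(X,U,U,Y). \tag{1}$$
We call the geodesic *weak* if both of the following hold.

(a) Every solution of (1) has a finite limit as $\tau\to0$.

(b) For every $\tau_1$ close enough to $0$, the matrix solution with $\mathbf J(\tau_1)=0$ and $\dot{\mathbf J}(\tau_1)=1$ has an invertible limit.

A geodesic is Tipler strong if $\liminf|\det\mathbf J|=0$ for every $\tau_1$. It is deformationally strong in Ori's sense if it is Tipler strong or has an unbounded Jacobi field. Conditions (a) and (b) exclude both. Below, all metrics are smooth before the singularity, and constants may depend on the geodesic.

**Spherical symmetry.** The line element is
$$ds^2=-2F\,du\,dv+r^2d\Omega^2, \tag{2}$$
and the mass function $m$ is defined by $1-2m/r=r_{,\mu}r^{,\mu}$. By a radial frame we mean an orthonormal frame with $e_0,e_1$ normal to the spheres and $e_2,e_3$ tangent to them.

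We assume Einstein's equations, the null energy condition, and $r\ge r_0>0$ along the geodesic. We also assume that, along the geodesic and in every radial frame,
$$m\ge -H,\qquad |T_{ab}|\le C\,(T_{11}+H). \tag{3}$$
Here $C>0$ is a constant and $H(\tau)\geq1$ is some function with $\int|\tau|H\,d\tau<\infty$. The second inequality says that the radial pressure dominates the stress-energy.

In the model of [9], both inequalities hold with constant $H$. The scalar field contributes
$$8\pi T_{00}=8\pi T_{11}=\Phi_{,0}^2+\Phi_{,1}^2,\qquad 8\pi T_{01}=2\Phi_{,0}\Phi_{,1},\qquad 8\pi T_{22}=8\pi T_{33}=\Phi_{,0}^2-\Phi_{,1}^2 .$$
The field of the charge $q$ contributes $\mathrm{diag}(1,-1,1,1)\,q^2/8\pi r^4$, which is bounded. This gives the second inequality.

For the first inequality, suppose that $m$ is bounded below on the initial surface, as it is for asymptotically flat data. At a point where $m<0$ we have $r_{,u}r_{,v}<0$, say $r_{,u}<0<r_{,v}$. There
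$$m_{,v}=\frac{4\pi r^2}{F}\,(T_{uv}r_{,v}-T_{vv}r_{,u})\ge0 .$$
Follow the ray $u=\text{const}$ to the past. The mass cannot increase, so it stays negative and the signs of $r_{,u}$ and $r_{,v}$ persist. The ray cannot meet a regular center, where $m=0$, so it reaches the initial surface. Hence $m$ is bounded below in the whole future development.

We now estimate $E$. Let $L$ be the angular momentum of the geodesic, and let $\epsilon=1$ if it is timelike and $\epsilon=0$ if it is null. Unless it is both radial and null, there is a radial frame in which
$$U=\nu e_0+(L/r)\,e_3,\qquad \nu^2=\epsilon+L^2/r^2>0 .$$
The Appendix gives $r_{;00}=-m/r^2-4\pi rT_{11}$, and $r_{;33}=r_{,\mu}r^{,\mu}/r$. Therefore
$$\ddot r=-\Big(\epsilon+\frac{3L^2}{r^2}\Big)\frac{m}{r^2}-4\pi r\nu^2\,T_{11}+\frac{L^2}{r^3}. \tag{4}$$
The mass and the pressure enter with the same sign. Both $m+H$ and $T_{11}+H$ are non-negative by (3), so
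$$\ddot r\le-\nu^2\Big[\frac{m+H}{r^2}+4\pi r\,(T_{11}+H)\Big]+C_1(1+r)H. \tag{5}$$

We insert this into Taylor's formula,
$$r(\tau)=r(\tau_0)+\dot r(\tau_0)(\tau-\tau_0)+\int_{\tau_0}^{\tau}(\tau-s)\,\ddot r(s)\,ds. \tag{6}$$
Dropping the negative term in (5), and using $\tau-s\le|s|$ and Gronwall's inequality, we find that $r$ is bounded above. Thus $r$ and $\nu$ lie between positive constants.

Next we keep the negative term. With $\Sigma=m+T_{11}+2H\ge0$, Eq. (5) gives $\ddot r\le-c_1\Sigma+C_2H$ for some $c_1>0$. Since $r(\tau)>0$, Eq. (6) bounds $\int_{\tau_0}^\tau(\tau-s)\Sigma\,ds$ uniformly in $\tau$. By monotone convergence,
$$\int_{\tau_0}^0|s|\,\Sigma\,ds<\infty .$$

By the Appendix and (3), every curvature component in this frame is $O(\Sigma+H)$. An orthonormal basis for the space on which $E$ acts consists of $e_1$, $e_2$ and, in the timelike case, $(L/r)e_0+\nu e_3$. These vectors and $U$ have bounded components. The norm of $E$ is the same in every orthonormal basis, and in particular in a parallel one. Hence $|E|=O(\Sigma+H)$, and
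$$\int_{\tau_0}^0|\tau|\,|E|\,d\tau<\infty. \tag{7}$$

For a radial null geodesic, $E$ is $-\ddot r/r$ times the identity, and $\ddot r\le0$ by the null energy condition. Then (6) gives (7) directly.

**No symmetry.** On $u_0\le u<0$, $v_0\le v<0$ we take
$$ds^2=-2F\,du\,dv+\gamma_{AB}(d\theta^A-b^Adv)(d\theta^B-b^Bdv), \tag{8}$$
where the $\theta^A$ label points of a closed surface $S$. Either or both of the boundaries $u=0$ and $v=0$ may be singular. The choice of angular coordinates will play no role.

Set $\ell=-\nabla u$ and $n=-F\nabla v$. Then
$$g(\ell,n)=-1,\qquad \nabla_\ell\ell=0,\qquad \nabla_nn=wn,\quad\text{where } w=n(\ln F).$$
For $X,Y$ tangent to $S$ define
$$\chi(X,Y)=g(\nabla_X\ell,Y),\qquad \underline\chi(X,Y)=g(\nabla_Xn,Y),$$
$$\eta\cdot X=g(\nabla_n\ell,X),\qquad \underline\eta\cdot X=g(\nabla_\ell n,X).$$
Let $D$ be the projection of $\nabla$ onto tensors tangent to $S$, let $D_S$ be its part along $S$, and let $K$ be the Gauss curvature of $\gamma$. Norms are taken with $\gamma$.

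Decompose a vector as $V=V^\ell\ell+V^nn+V^S$. Using the symmetry of $\nabla\ell$, we have
$$\begin{aligned}
\nabla_V\ell&=P(V)-\mu(V)\ell,\qquad \nabla_Vn=Q(V)+\mu(V)n,\\
\nabla_VX&=D_VX+(Q(V)\cdot X)\,\ell+(P(V)\cdot X)\,n,
\end{aligned}\tag{9}$$
where
$$P(V)=V^n\eta+\chi V^S,\qquad Q(V)=V^\ell\underline\eta+\underline\chi V^S,\qquad \mu(V)=V^nw+\eta\cdot V^S .$$

We assume that $F$, $1/F$, $\eta$ and $\underline\eta$ are bounded. We also assume that there are functions $h(u)\geq1$ and $k(v)\geq1$ such that
$$|\chi|\le k,\qquad |\underline\chi|+|w|\le h,\qquad |D_S(\chi,\underline\chi,\eta,\underline\eta)|+|K|+|\mathrm{Ric}'|\le h^2+k^2, \tag{10}$$
$$\int_{u_0}^0\big(h+|u|h^2\big)\,du<\infty,\qquad \int_{v_0}^0\big(k+|v|k^2\big)\,dv<\infty. \tag{11}$$
Here $\mathrm{Ric}'$ denotes the null-frame components of the Ricci tensor other than $\mathrm{Ric}(\ell,\ell)$ and $\mathrm{Ric}(n,n)$. It vanishes in vacuum. Nothing is assumed about $D_\ell\chi$ or $D_n\underline\chi$, which contain the most divergent curvature components.

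We first control the velocity, extending a bound of Sbierski [17] to two singular boundaries. Take any future-inextendible causal geodesic and write $U=c\,\ell+a\,n+z$, with $z$ tangent to $S$. Then
$$a=\dot u\geq 0,\qquad c=F\dot v\geq0,\qquad |z|^2\le2ac .$$
If $a$ or $c$ vanishes at one point, the geodesic is a generator of a surface $u=\text{const}$ or $v=\text{const}$. We treat these generators afterwards, and assume for now that $a,c>0$.

Differentiating $a=-g(\ell,U)$ and $c=-g(n,U)$ with (9) gives
$$\dot a=-a^2w-2a\,\eta\cdot z-\chi(z,z),\qquad \dot c=ac\,w+c\,(\eta-\underline\eta)\cdot z-\underline\chi(z,z).$$
Since $|z|^2\le2ac$ and $|z|\le a+c$, it follows that
$$\frac{|\dot a|}{a}+\frac{|\dot c|}{c}\le C\,(h\,\dot u+k\,\dot v). \tag{12}$$
By (11), $\ln a$ and $\ln c$ have finite total variation. Hence $\dot u$ and $\dot v$ lie between positive constants, and $z$ is bounded.

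The parameter range is therefore finite, and we let it end at $\tau=0$. Then $|\tau|\le C|u|$ and $|\tau|\le C|v|$. The function $\Lambda(\tau)=h(u(\tau))+k(v(\tau))$ consequently satisfies
$$\int_{\tau_0}^0\big(\Lambda+|\tau|\Lambda^2\big)\,d\tau<\infty. \tag{13}$$

Now let $X$ be any parallel vector field along the geodesic. With $P,Q,\mu$ evaluated on $U$, Eq. (9) gives
$$\dot X^\ell=\mu X^\ell-Q\cdot X^S,\qquad \dot X^n=-\mu X^n-P\cdot X^S,\qquad D_UX^S=-X^\ell P-X^nQ .$$
The coefficients are $O(\Lambda)$, and so are integrable. By Gronwall's inequality the components of $X$ are bounded, and their derivatives are $O(\Lambda)$. This applies in particular to $U$.

We next express $E$ in terms of these quantities. The Appendix shows that every null-frame curvature component is $O(\Lambda^2)$, except possibly $R(X,\ell,\ell,Y)$ and $R(X,n,n,Y)$ with $X,Y$ tangent to $S$. It also shows that
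$$D_n\chi=O(\Lambda^2),\qquad D_\ell\underline\chi=O(\Lambda^2). \tag{14}$$

For a parallel $X$, set $\hat X=cX^S-X^\ell z$ and $\check X=aX^S-X^nz$. Then
$$X\wedge U=\hat X\wedge\ell+\check X\wedge n+\text{bounded multiples of }\ell\wedge n\text{ and }e_2\wedge e_3 ,$$
where $e_2,e_3$ are orthonormal and tangent to $S$. Equations (A1) and (A2) give, for parallel $X$ and $Y$,
$$E(X,Y)=-(D_\ell\chi)(\hat X,\hat Y)-(D_n\underline\chi)(\check X,\check Y)+O(\Lambda^2). \tag{15}$$

The two uncontrolled derivatives can be exchanged for derivatives along the geodesic. Indeed $D_U=cD_\ell+aD_n+D_z$, so (10) and (14) imply
$$c\,D_\ell\chi=D_U\chi+O(\Lambda^2),\qquad a\,D_n\underline\chi=D_U\underline\chi+O(\Lambda^2).$$
Moreover $\dot a$, $\dot c$, $D_U\hat X$ and $D_U\check X$ are all $O(\Lambda)$. Define
$$A(X,Y)=\frac1c\,\chi(\hat X,\hat Y)+\frac1a\,\underline\chi(\check X,\check Y).$$
Then $A=O(\Lambda)$, and (15) becomes $E=-\dot A+B$ with $B=O(\Lambda^2)$. By (13),
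$$E=-\dot A+B,\qquad \int_{\tau_0}^0\lambda\,d\tau<\infty,\qquad\text{where }\lambda=|A|+|\tau|\,|B+A^2|. \tag{16}$$

For the generators, (9) shows that parallel transport modulo $U$ is transport by $D$.

* If $U=\ell$, then $\dot v=1/F$, and (A1) gives $E=-\dot A-A^2$ with $A=\chi$.
* If $U=an$, then $\dot a=-a^2w$, so $a=\dot u$ lies between positive constants. Equation (A2) gives $E=-\dot A-A^2$ with $A=a\underline\chi$.

In both cases the parameter range is finite and $|A|$ is integrable, so (16) holds again.

**Integration of the Jacobi equation.** The spherical estimate (7) is the case $A=0$ of (16). It therefore remains to prove that (16) implies weakness. For $A=0$ this is classical [21], and Ori applied it to singularities [4]. For general $A$ we use the standard device of a quasi-derivative, $W=\dot J-AJ$, which obeys
$$\dot W=-AW-(B+A^2)J .$$

Put $y=|\tau|W$, $Z=J+y$ and $N=|Z|+|y|$. Also put
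$$f=|\tau|\dot W=-Ay-|\tau|(B+A^2)J .$$
Since $|J|\le N$, we have $|f|\le\lambda N$. For $\tau_1\le\tau<0$,
$$Z(\tau)=Z(\tau_1)+\int_{\tau_1}^\tau(AJ+f)\,ds,\qquad y(\tau)=\frac{\tau}{\tau_1}\,y(\tau_1)+\int_{\tau_1}^\tau\frac{\tau}{s}\,f\,ds. \tag{17}$$
As $0<\tau/s\le1$, it follows that $N(\tau)\le N(\tau_1)+3\int_{\tau_1}^\tau\lambda N\,ds$. Gronwall's inequality gives
$$N(\tau)\le N(\tau_1)\exp\Big(3\int_{\tau_1}^\tau\lambda\,ds\Big).$$

The integrands in (17) are thus integrable. Hence $Z$ converges, and $y\to0$ by dominated convergence. So $J=Z-y$ converges, which is (a).

Let $\delta=\int_{\tau_1}^0\lambda\,d\tau$. Subtracting the two equations in (17) gives the explicit bound
$$\big|J(\tau)-J(\tau_1)-(\tau-\tau_1)W(\tau_1)\big|\le\big(e^{3\delta}-1\big)\big(|J(\tau_1)|+2|\tau_1|\,|W(\tau_1)|\big). \tag{18}$$
For the matrix solution in (b) we have $J(\tau_1)=0$ and $W(\tau_1)=1$, so $\mathbf J(0)=|\tau_1|\,(1+O(\delta))$. This is invertible for small $|\tau_1|$, because $\delta\to0$ as $\tau_1\to0$. This proves (b).

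In the spherical model there is a converse. Let $q\ne0$, and suppose that a timelike geodesic is weak. Reflection in its orbital plane is an isometry. Hence the unit normal to this plane is parallel, and the normal component of (1) is a decoupled scalar equation. The rotational Killing fields supply the solutions $r\cos\varphi$ and $r\sin\varphi$, where $\varphi$ is the orbital angle. By (a), $r$ has a limit.

Suppose that this limit is zero. By (b) the scalar equation has a solution $j$ with a non-zero limit, and near $\tau=0$ every solution has the form
$$j\Big(\alpha+\beta\int_\tau^0j^{-2}\,ds\Big).$$
A solution that tends to zero has $\alpha=0$, and so is $O(|\tau|)$. Thus $r=O(|\tau|)$, and
$$\mathrm{Ric}(U,U)\ge q^2/r^4\ge c_2\,\tau^{-4},\qquad c_2>0 .$$
The function $\Delta=|\det\mathbf J|^{1/3}$ has a positive limit by (b). But Raychaudhuri's equation gives $\ddot\Delta\le-\tfrac13\mathrm{Ric}(U,U)\,\Delta$, and two integrations force $\Delta\to-\infty$. This is a contradiction.

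We have proved the following two results.

**Theorem 1.** *Consider the future development of smooth spherical data for the Einstein–Maxwell equations with a massless real scalar field, with $m$ initially bounded below. Every future-incomplete causal geodesic with $\liminf r>0$ is weak. If $q\neq0$, a future-incomplete timelike geodesic is weak if and only if $\liminf r>0$. The sufficiency statement holds for any matter that obeys (3) and the null energy condition.*

**Theorem 2.** *Let the metric (8) have bounded $F$, $1/F$, $\eta$, $\underline\eta$, and let it satisfy (10) and (11). Then every future-inextendible causal geodesic is future incomplete and weak. This includes the geodesics that end on the corner $u=v=0$.*

Theorem 1 covers every point of the spherical CH at which $r>0$, including a bifurcation sphere, for data of any size and with any tail. We now verify the hypotheses of Theorem 2 for the two known families of vacuum singularities. The null frames used in the cited papers differ from ours by constants and powers of $F$. Such factors are harmless, because $D_S\ln F=\eta+\underline\eta$.

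**Luk's singularities.** These are the solutions of Theorem 2 of [13], with the coordinates shifted so that the singular boundaries are $u=0$ and $v=0$. Their data are specified by positive decreasing weights $f_1(v)$ and $f_2(u)$, with $f_1^{-2}$ and $f_2^{-2}$ integrable.

The a priori estimates of [13], together with Sobolev embedding on $S$, give the following bounds. The quantities $F^{\pm1}$, $\eta$, $\underline\eta$, $D_S\eta$, $D_S\underline\eta$ and $K$ are bounded, and
$$\int f_1^2k_0^2\,dv+\int f_2^2h_0^2\,du<\infty ,$$
where
$$k_0=\sup_{u,\theta}\big(|\chi|+|D_S\chi|\big),\qquad h_0=\sup_{v,\theta}\big(|\underline\chi|+|D_S\underline\chi|+|w|\big).$$
The Cauchy–Schwarz inequality gives $\int k_0\,dv<\infty$. Monotonicity gives $|v|f_1(v)^{-2}\le\int_v^0f_1^{-2}\le C$, so $\int|v|k_0^2\,dv<\infty$. The same holds for $h_0$. Hence (10) and (11) hold with $k=k_0+C$ and $h=h_0+C$.

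**Spinning black holes.** Dafermos and Luk construct the CH for $u<u_f$, inside a vacuum black hole that settles down to a rotating subextremal Kerr solution. Let $v$ be the Kruskal-like coordinate that vanishes on the CH, and restrict $u$ to a compact interval below $u_f$. Then $F^{\pm1}$ is bounded ([14], Theorem 16.14), and
$$\int\sup_{u,\theta}|\chi|\,dv<\infty \tag{19}$$
(see [14], and Sec. 3.1 of [17] for this form of the bound).

Their bound on the sphere energy (defined in Sec. 4.6.5 of [14]), combined with the regularity of the Kerr background, gives
$$\sup_{u,v}\Big[\sum_{i\le I}\big\|D_S^i(\eta,\underline\eta,\underline\chi,w,|v|\chi)\big\|_{L^2(S)}+\sum_{i\le I-1}\big\|D_S^iK\big\|_{L^2(S)}\Big]<\infty \tag{20}$$
with $I=2$. We need $I=3$. Luk and Sbierski extend these estimates to higher angular derivatives for the data of their Theorem 1.1 [15], which supplies this case.

By Sobolev embedding, $|\chi|+|D_S\chi|\le C/|v|$, and all the other quantities in (10) are bounded. We take $h$ constant and
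$$k=C\big(\sup_{u,\theta}|\chi|+|v|^{-1/2}\big).$$
Then (10) holds. Since $|v|k$ is bounded, (19) implies (11).

**Corollary.** *Luk's null singularities are weak along every causal geodesic, including those that end on the bifurcation sphere. In the spinning black holes of Theorem 1.1 of [15], every causal geodesic that reaches the CH at $u<u_f$ is weak. The same holds in any Dafermos–Luk spacetime that satisfies (20) with $I=3$.*

## III. Concluding remarks

Two examples show the scope of Theorem 2. Consider the plane waves
$$ds^2=-2\,du\,dv+\rho(v)^2\big(e^{2\sigma(v)}dx^2+e^{-2\sigma(v)}dy^2\big),$$
with periodic $x$ and $y$. They are vacuum solutions when $\rho''=-\sigma'^2\rho$. If $\int|v|\sigma'^2dv<\infty$, the integration argument of Sec. II gives a concave solution with $\rho\to1$ and $v\rho'\to0$. Then $\rho'$ and $|v|\rho'^2$ are integrable. The eigenvalues of $\chi$ are $\rho'/\rho\pm\sigma'$, and the other quantities in (10) vanish. We follow a timelike geodesic of constant $x$ and $y$, with $\tau=v$.

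First take $\sigma'=\sin(1/v)$. Then $E_{xx}=\tau^{-2}\cos(1/\tau)+O(1)$ in the parallel frame, and the twice-integrated absolute curvature diverges. The criterion used in [9] gives no conclusion, whereas Theorem 2 shows that the singularity is weak. With $\sigma'=\sin\psi(v)$, the peaks of the curvature can be made to grow at any prescribed rate, and the conclusion is the same.

Next take $\sigma'=|v|^{-1}\big|\ln|v|\big|^{-p}$. For $p>1$ the theorem applies. For $\tfrac12<p\le1$, every hypothesis holds except $\int k\,dv<\infty$. The Killing field $\partial_x$ is then a Jacobi field of norm $\rho e^{\sigma}\to\infty$, so the singularity is deformationally strong. The integrability of $k$ therefore cannot be dropped, even in vacuum.

Theorem 1 applies to other spherical models as well. Condition (3) on the stress-energy holds for radial null fluids, and for perfect fluids whose ratio of pressure to density lies between a positive constant and $1$. It holds for a charged massive scalar field, with $H$ a multiple of $1+q^2+|\Phi|^2$, whenever this function is twice integrable along the geodesic. The amplitude of the field need not be bounded.

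Our results bound the deformation, but not its rate. The proof gives $\dot J=AJ+o(1/|\tau|)$, which allows the divergent expansion found in [9], that is, strength in the sense of Królak [22]. As in the definitions of Tipler and Ori, objects are modeled by Jacobi fields, and we say nothing about their fate beyond the CH. For spinning black holes the Corollary covers the part of the CH constructed in [14,15]. Theorem 2 has no smallness assumption, and will apply to any later part on which its bounds can be established.

## Appendix

For the metric (2), let $i,j,l\in\{0,1\}$ and $A,B\in\{2,3\}$. The independent non-zero curvature components in a radial frame are
$$R(e_A,e_i,e_j,e_B)=-\delta_{AB}\,\frac{r_{;ij}}{r},\qquad r_{;ij}=\frac m{r^2}\,g_{ij}-4\pi r\,(T_{ij}-g_{ij}T^l{}_l),$$
$$R(e_2,e_3,e_3,e_2)=\frac{2m}{r^3},\qquad R(e_0,e_1,e_1,e_0)=-\frac{2m}{r^3}-4\pi\,(T^l{}_l-2T_{22}).$$

For the metric (8), let $X,Y,Z$ be tangent to $S$. Substituting (9) into the definition of $R$ gives the null structure equations
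$$R(\ell,X,\ell,Y)=(D_\ell\chi+\chi^2)(X,Y),\tag{A1}$$
$$R(n,X,n,Y)=(D_n\underline\chi+\underline\chi^2-w\underline\chi)(X,Y),\tag{A2}$$
$$R(n,X,\ell,Y)=(D_n\chi+w\chi)(X,Y)+\chi(\underline\chi X,Y)-(D_X\eta)\cdot Y-(\eta\cdot X)(\eta\cdot Y),\tag{A3}$$
$$R(\ell,X,n,Y)=(D_\ell\underline\chi)(X,Y)+\underline\chi(\chi X,Y)-(D_X\underline\eta)\cdot Y-(\underline\eta\cdot X)(\underline\eta\cdot Y),\tag{A4}$$
$$R(X,Y,\ell,Z)=(D_X\chi)(Y,Z)+(\eta\cdot X)\,\chi(Y,Z)-(X\leftrightarrow Y),\tag{A5}$$
$$R(X,Y,n,Z)=(D_X\underline\chi)(Y,Z)-(\eta\cdot X)\,\underline\chi(Y,Z)-(X\leftrightarrow Y),\tag{A6}$$
$$R(X,Y,\ell,n)=(D_X\eta)\cdot Y+\chi X\cdot\underline\chi Y-(X\leftrightarrow Y),\tag{A7}$$
$$R(e_2,e_3,e_3,e_2)=K+\mathrm{tr}\chi\,\mathrm{tr}\underline\chi-\chi\cdot\underline\chi.\tag{A8}$$
By (10), the components (A5)–(A8) are $O(\Lambda^2)$.

The definition of the Ricci tensor and the first Bianchi identity give, with summation over $A$,
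$$\begin{aligned}
R(\ell,X,Y,n)+R(\ell,Y,X,n)&=R(e_A,X,Y,e_A)-\mathrm{Ric}(X,Y),\\
R(\ell,X,Y,n)-R(\ell,Y,X,n)&=-R(X,Y,\ell,n),\\
R(n,\ell,X,\ell)&=R(e_A,\ell,X,e_A)-\mathrm{Ric}(\ell,X),\\
R(\ell,n,X,n)&=R(e_A,n,X,e_A)-\mathrm{Ric}(n,X),\\
R(n,\ell,n,\ell)&=R(e_A,\ell,n,e_A)-\mathrm{Ric}(\ell,n).
\end{aligned}$$
Read in order, these show that all the remaining components other than (A1) and (A2) are $O(\Lambda^2)$. Equations (A3) and (A4) then yield (14).
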